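\documentclass[aps,prl,twocolumn,reprint]{revtex4-2}

\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage[citecolor=black,linkcolor=black]{hyperref}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Minimal pseudomode description of Gaussian environments: completely positive master equation with two poles per mode}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest number of damped oscillators, or pseudomodes, with which a quadratic Lindblad master equation can replace a Gaussian bosonic environment that has a rational spectral density. Existing general mappings, whether non-Hermitian or completely positive, spend one mode on each pole. We show that a positive, non-classical spectral density with $N$ poles placed symmetrically about the imaginary axis, as in the Matsubara expansion of a thermal bath, requires exactly $\lceil N/2\rceil$ modes. Giving up complete positivity cannot lower this number. It is a special case of a formula that holds for every integrable rational spectral density and any number of coupling operators. We also prove that the factor of two persists, up to explicit corrections, when thermal spectral densities are approximated. The construction is illustrated on the spin-boson model, where each additional mode accounts for two Matsubara terms.
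\end{abstract}

\maketitle

A quantum system that couples strongly to its surroundings, or to an environment with sharp spectral features, retains a memory of its past and has no Markovian description on its own Hilbert space \cite{Breuer2002,Vega2017}. This situation is common in molecular aggregates, solid-state emitters and superconducting circuits. If the environment is Gaussian, the memory is encoded in its spectral density (SD), and any other Gaussian environment with the same SD may be put in its place.

Non-perturbative methods exploit this fact in different ways \cite{Xu2026}. They include the hierarchical equations of motion (HEOM) \cite{Tanimura2020}, chain mappings \cite{Chin2010} and tensor-network influence functionals \cite{Strathearn2018}. Whenever auxiliary degrees of freedom are used, the size of the uncompressed state grows exponentially with their number. Much effort has therefore gone into expanding the bath correlation function in few exponentials, or equivalently into fitting the SD with few poles \cite{Thoenniss2024,Huang2026}. A separate question is how many physical degrees of freedom a given expansion requires.

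The pseudomode method poses this question most directly, since it replaces the environment by damped oscillators \cite{Imamoglu1994,Garraway1997,Tamascelli2018}. Building on Ref.~\cite{Lambert2019}, Pleasance and Petruccione showed that an SD with $N$ poles in the lower half plane is reproduced by $N$ modes with non-Hermitian couplings \cite{Pleasance2021}; see also \cite{Menczel2024,Park2024}. Interactions among the modes can restore the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) form \cite{Mascherpa2020,Huang2025}, and M\"uller and Strunz proved that $N$ interacting modes always suffice for this \cite{Muller2026}. Among number-conserving networks prepared in the vacuum, $N$ is also the minimum \cite{Yuge2026}. A general quadratic model of $n$ modes, however, produces up to $2n$ exponentials \cite{Smirne2026}. A thermally damped mode uses this capacity for two Lorentzians of positive weight at opposite frequencies \cite{Lemmer2018}. To our knowledge, it has not been determined when prescribed exponents and weights can be obtained from fewer than $N$ modes.

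In this Letter, we solve that inverse problem and find the exact minimal number of modes. For the pole patterns of thermal baths it is $\lceil N/2\rceil$, which halves the counts of Refs.~\cite{Pleasance2021,Muller2026} while keeping a Hermitian Hamiltonian and a GKSL dissipator. The idea is to regard the commutation relations of the auxiliary variables as unknowns, and to choose them so that as many variables as possible form canonical pairs. We then carry the reduction over to non-rational SDs and apply it to the spin-boson model.

\textit{Physical and pseudomode models.---} Let a finite-dimensional system $S$ couple to a bosonic environment through $H_I=\sum_{\alpha=1}^mA_\alpha\otimes B_\alpha$, where all operators are Hermitian and the $B_\alpha$ are linear in the fields. The environment starts in a stationary Gaussian state of zero mean, uncorrelated with $S$. The reduced state $\rho_S(t)$ then depends on the environment only through the $m\times m$ matrix
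\begin{equation}\label{eq:C}
 C_{\alpha\beta}(\tau)=\langle B_\alpha(\tau)B_\beta(0)\rangle
 =\int\frac{d\omega}{2\pi}\,\gamma_{\alpha\beta}(\omega)e^{-i\omega\tau},
\end{equation}
with SD $\gamma(\omega)\ge0$. For now we take $\gamma$ to be a nonzero, integrable rational function. For $m=1$ and simple poles $z_l$ in the lower half plane, with residues $r_l$, this means $C(\tau)=-i\sum_{l=1}^Nr_le^{-iz_l\tau}$ for $\tau\ge0$. That is the class treated exactly in Ref.~\cite{Pleasance2021}. Throughout, poles are counted in the lower half plane and with multiplicity.

The auxiliary environment consists of $n$ modes with quadratures $x=(q_1,p_1,\dots,q_n,p_n)^T$, where $[x_j,x_k]=i\Omega_{jk}$ and $\Omega$ is the standard symplectic matrix. The enlarged system obeys
\begin{align}
 \dot\rho&=-i[H_0,\rho]+\sum_\mu\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big),\label{eq:ME}\\
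 H_0&=H_S+\tfrac12x^Thx+\sum_\alpha A_\alpha\otimes(c^Tx)_\alpha,\nonumber
\end{align}
with $h$ real and symmetric, $c$ real, and $L_\mu=\ell_\mu^Tx$ for complex vectors $\ell_\mu$. Counter-rotating terms are thus allowed. In terms of $K=\sum_\mu\ell_\mu^*\ell_\mu^T$, the free modes have the drift and noise matrices
\begin{equation}\label{eq:FQ}
 F=\Omega(h+\im K),\qquad Q=\Omega K\Omega^T .
\end{equation}
Real and imaginary parts are always taken entrywise. We require $F$ to be stable, i.e., its eigenvalues have negative real parts, and we prepare the modes in their stationary Gaussian state. Its second moments $P=\langle xx^T\rangle$ and the correlation function of $c^Tx$ satisfy
\begin{equation}\label{eq:Lyap}
 FP+PF^T+Q=0,\qquad C'(\tau)=c^Te^{F\tau}Pc .
\end{equation}
For Gaussian initial states, quadratic Hamiltonians, and linear coupling and jump operators, equal means and two-time correlations imply equal reduced dynamics \cite{Tamascelli2018,Smirne2026}. Hence Eq.~(\ref{eq:ME}) reproduces $\rho_S(t)$ at all times and any coupling strength if $C'(\tau)=C(\tau)$ for $\tau\ge0$. We denote by $n_{\min}$ the least $n$ for which this equality can be achieved.

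\textit{Minimal number of modes.---} Let $X$ be the real vector space spanned by the columns of $\re C(t+\cdot)$ and $\im C(t+\cdot)$ for $t\ge0$, regarded as functions on $[0,\infty)$, and let $d=\dim X$. For $m=1$, $d$ is the number of poles after each $z_l$ has been supplemented by its mirror image $-z_l^*$, if that is missing. Thus $N\le d\le2N$, and $d=N$ for a mirror-symmetric set of poles.

We now take $F$ to be differentiation on $X$, and $c^T$ to be evaluation at $\tau=0$. With $G(\omega)=c^T(-i\omega-F)^{-1}$, the condition $C'=C$ becomes
\begin{equation}\label{eq:Gram}
 G(\omega)\,Q\,G(\omega)^\dagger=\gamma(\omega),\qquad Q\ge0 .
\end{equation}
This equation always has solutions. Each one determines $P$ through Eq.~(\ref{eq:Lyap}), and with it the commutators $[x_j,x_k]=i\Theta_{jk}$ of $d$ Hermitian variables, where $\Theta=2\im P$. The directions in which $P$ can be varied form the subspace $W$ of those $\varphi\in\mathbb C^d$ for which
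\begin{equation}\label{eq:W}
 (1+\omega^2)(G\varphi)(G\varphi)^\dagger\le a\,\gamma(\omega)
\end{equation}
holds on the real axis with some constant $a$. The integer
\begin{equation}\label{eq:kappa}
 \kappa=d-\dim(\ran\Theta+\re W)
\end{equation}
is the same for all solutions. It counts variables that commute with all the others and are unaffected by these variations. Our main result is that \emph{for every nonzero integrable rational SD,}
\begin{equation}\label{eq:main}
 n_{\min}=\Big\lceil\frac{d+\kappa}{2}\Big\rceil .
\end{equation}

In the cases of most interest $\kappa$ is explicit. Suppose that $m=1$ and that the real zeros of $\gamma$, if any, are symmetric under $\omega\to-\omega$, including multiplicities. Then $\kappa=0$ unless $\gamma$ is even, that is, unless the noise is classical. For mirror-symmetric poles we obtain
\begin{equation}\label{eq:half}
 n_{\min}=\lceil N/2\rceil .
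\end{equation}
Non-Hermitian quadratic models are also limited to $2n$ exponentials \cite{Smirne2026}, so they cannot improve on Eq.~(\ref{eq:half}). If instead $\gamma$ is even, $2\kappa$ is the total order of its zeros on the real axis and at infinity. For any $m$, if $(1+\omega^2)\gamma(\omega)$ is uniformly positive definite, $\kappa$ is the number of independent $y\in\mathbb R^m$ with $\im C(\tau)y=0$ for all $\tau\ge0$.

The proof is given in the Supplemental Material and has three stages. First, we show that as long as $\dim\ker\Theta\ge\kappa+2$, there is an update $P\to P+t\varphi\varphi^\dagger$ with $\varphi\in W$ that preserves Eq.~(\ref{eq:Gram}) and raises the rank of $\Theta$ by two. Second, we give each remaining commuting variable a damped conjugate partner. In a basis where $\Theta=\Omega$, the master equation is then specified by
\begin{equation}\label{eq:hK}
 h=\tfrac12(\Omega^TF+F^T\Omega),\qquad K=\Omega^TQ\Omega .
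\end{equation}
Third, a rank inequality shows that no model has fewer modes, including models whose variables are not all contained in $X$.

The origin of the saving is easy to describe. For mirror-symmetric poles, the annihilation operators of an $N$-mode vacuum network have linear combinations $a_j$ whose drift matrix and coupling coefficients are real. The $N$ variables $a_j+a_j^\dagger$ then evolve independently of the other $N$ quadratures. Since the $a_j$ are not orthonormal, these variables need not commute, and they can serve as the positions and momenta of $N/2$ modes. The simplest instance is a parametric amplifier below threshold, whose two quadratures decay at two different real rates. The stationary state of a model with $n<N$ is necessarily mixed.

Generically the optimal model is also sparse. For $m=1$, write $\gamma(\omega)=|p(-i\omega)/q(-i\omega)|^2$, where $q$ is a real, monic, stable polynomial of degree $d$ and $p$ is a complex polynomial of lower degree. If $d$ is even, then for all pairs $(p,q)$ outside a set of measure zero the $d/2$ modes can be arranged in a \emph{nearest-neighbor chain with a single jump operator}. This operator is proportional to the annihilation operator of the first site, while $S$ may couple to all sites. Finding the chain takes one polynomial factorization, one Lyapunov equation and one change of basis.

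\textit{Application to non-rational SDs.---} The SD of a thermal bath is not rational, and its best fit with $N$ poles need not be mirror symmetric. One might therefore suspect that symmetrizing the poles costs as much as it gains. We now show that it does not.

Let $m=1$, fix a frequency $\omega_c>0$, and set
\begin{equation}
 w(\omega)=\frac{\omega_c^2}{\omega^2+\omega_c^2},\qquad \|f\|_w=\sup_\omega\frac{|f(\omega)|}{w(\omega)} .
\end{equation}
Then $|C(\tau)-C'(\tau)|\le\frac12\omega_c\|\gamma-\gamma'\|_w$, where $\gamma'$ is the SD of the model. This in turn bounds the error of $\rho_S(t)$ over any finite time \cite{Mascherpa2017,Huang2024}. We assume that $\gamma/w$ is continuous and has the same finite limit at $\pm\infty$, and we write $J(\omega)=\frac12[\gamma(\omega)-\gamma(-\omega)]$.

Suppose that $\|\gamma-\gamma_N\|_w\le\varepsilon$ for some $\varepsilon>0$ and some real rational function $\gamma_N$ with at most $N$ poles. Neither positivity nor symmetry is required, so $\gamma_N$ may come from any $N$-mode model of the kinds used in Refs.~\cite{Pleasance2021,Huang2025,Muller2026}. \emph{Then there is a GKSL chain of the above form with}
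\begin{equation}\label{eq:approx}
 n=\Big\lceil\frac{N+1}{2}\Big\rceil+k',\qquad \|\gamma-\gamma'\|_w\le K_0\,\varepsilon,
\end{equation}
\emph{in each of the following two cases.}

(i) The function $J$ is rational with $k$ poles. Then $k'=k$ and $K_0=3$. This holds at any temperature, including zero.

(ii) The bath is thermal, $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$ with $0<\beta<\infty$. In addition, for some $\Lambda>0$ there is an odd real rational function $J_\infty$ with $k$ poles such that $\|J_\infty\|_w<\infty$ and $|J-J_\infty|\le\varepsilon w$ for $|\omega|\ge\Lambda$. Then $k'=k+2k_1$ and $K_0=53e^{2\beta\Lambda}$, where
\begin{equation}\label{eq:k1}
 k_1=\big\lceil\log_4\big[4e^{6\beta\Lambda}(1+\gamma_0/\varepsilon)\big]\big\rceil
\end{equation}
and $\gamma_0=\max\{\|\gamma\|_w,\|J-J_\infty\|_w\}$. Here $k$ only has to describe the high-frequency tail. In particular, one can take $k=0$ for a band-limited bath, whatever its structure inside the band.

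Conversely, the SD of an $n$-mode model has at most $2n$ poles. If $N(\varepsilon)$ and $n(\varepsilon)$ are the least numbers of poles and of modes that reach accuracy $\varepsilon$, case (i) thus gives
\begin{equation}\label{eq:sandwich}
 \tfrac12N(\varepsilon)\le n(\varepsilon)\le\tfrac12N(\varepsilon/3)+k+1,
\end{equation}
and case (ii) gives an analogous bound. The ratio $n(\varepsilon)/N(\varepsilon)$ tends to $1/2$ whenever $K_0$ is fixed, $k'=O(\log\varepsilon^{-1})$ and $N(\varepsilon)\sim\mathrm{const}\times\log^2\varepsilon^{-1}$. The last is the growth characteristic of power-law singularities \cite{Stahl2003}.

Before turning to an example, we relate the argument to earlier work. Equation (\ref{eq:Gram}) is the positive-real lemma of classical stochastic realization theory \cite{Lindquist2015}. It appears for pseudomodes as a feasibility condition in Ref.~\cite{Huang2025}. M\"uller and Strunz solve it by spectral factorization \cite{Muller2026}, and Yuge classifies its solutions and gives a chain form \cite{Yuge2026}. In those works the matrix corresponding to $P$ is normalized to the identity and defines annihilation operators. Here we keep a real basis and normalize only $\im P$. Equation (\ref{eq:hK}) is the physical realizability condition of James, Nurdin and Petersen \cite{James2008}, who also add conjugate partners to commuting variables, for a commutator matrix that is given in advance. A link between minimality and mixed stationary states was found for output spectra in Ref.~\cite{Levitt2018}. What we add is the optimization of the rank of $\Theta$ at fixed SD, the matching lower bound, and the symmetrization behind Eq.~(\ref{eq:approx}).

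\textit{Spin-boson model.---} Consider the example of Ref.~\cite{Pleasance2021}, with $H_S=\frac\epsilon2\sigma_z+\frac\Delta2\sigma_x$, $A=\sigma_z$, and a thermal bath of underdamped Brownian form,
\begin{equation}
 J(\omega)=\frac{\alpha\omega_0^2\Gamma\omega}{(\omega_0^2-\omega^2)^2+\Gamma^2\omega^2}.
\end{equation}
With $\nu_j=2\pi j/\beta$, the SD $\gamma=J[1+\coth(\beta\omega/2)]$ reads
\begin{equation}
 \gamma(\omega)=J(\omega)\Big[1+\frac{2}{\beta\omega}+\frac4\beta\sum_{j\ge1}\frac{\omega}{\omega^2+\nu_j^2}\Big].
\end{equation}
We keep the first $j_0$ Matsubara terms and replace each later one by $\omega/\nu_j^2$. The resulting rational function $\gamma'$ decays as $\omega^{-2}$, has the exact odd part $J$, and satisfies
\begin{equation}\label{eq:SBdiff}
 \gamma'(\omega)-\gamma(\omega)=\frac4\beta\sum_{j>j_0}\frac{\omega^3J(\omega)}{\nu_j^2(\omega^2+\nu_j^2)}\ge0 .
\end{equation}
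It is therefore strictly positive and not even, and it has $d=j_0+2$. By Eq.~(\ref{eq:main}), it is generated exactly by a GKSL equation with
\begin{equation}
 n=1+\lceil j_0/2\rceil
\end{equation}
modes, at every nonzero temperature and every coupling strength. Assigning one mode to each pole would require $j_0+2$.

The truncation error is available in closed form. Since Eq.~(\ref{eq:SBdiff}) is non-negative, $|C'(\tau)-C(\tau)|$ is largest at $\tau=0$, and integration by residues gives
\begin{equation}
 \sup_\tau|C'-C|=\frac{2\alpha\omega_0^2}{\beta}\sum_{j>j_0}\frac{\omega_0^2+\Gamma\nu_j}{\nu_j^2(\nu_j^2+\Gamma\nu_j+\omega_0^2)} .
\end{equation}
At low temperature, fitted poles are preferable to Matsubara poles \cite{Lambert2019}. Case (i) applies with $k=2$, so any $N$-pole fit can be replaced by a GKSL chain of $\lceil(N+1)/2\rceil+2$ modes with at most three times its error.

\textit{Summary \& discussion.---} We have found the least number of damped Gaussian modes that reproduce a rational SD, and have constructed a completely positive model that attains it. For thermal pole expansions each mode carries two poles. When $\kappa=0$ and $d$ is even, the density matrix of the modes has $d$ Fock indices, which equals the number of indices of an HEOM built on a basis of $X$. A physical embedding therefore needs no more indices than that hierarchy.

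The quantity minimized here is the number of modes. The optimal modes are generally squeezed and populated, and $h$ need not be positive, so they may require larger Fock cutoffs than vacuum modes. We have performed no simulations and make no claim about running times. The freedom that remains in Eq.~(\ref{eq:Gram}) could be used to lower the occupations. Other open directions are non-integrable SDs, such as the Drude-Lorentz form, and an analogue of Eq.~(\ref{eq:approx}) for non-rational $J$ at zero temperature.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental material}

Here we prove the statements made in the main text. We first reduce the problem to linear algebra and establish the upper and lower bounds in Eq.~(\ref{eq:main}). We then evaluate $\kappa$, derive the chain form, and prove Eq.~(\ref{eq:approx}).

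\subsection{Realizations and master equations}

We call $(F,c,Q)$ a \emph{realization} of $\gamma$, of dimension $D$, if $F$ is a real stable $D\times D$ matrix, $c$ is a real $D\times m$ matrix, and Eq.~(\ref{eq:Gram}) holds. The associated matrices are
\begin{equation}
 P=\int_0^\infty dt\,e^{Ft}Qe^{F^Tt}\ge0,\qquad \Theta=2\im P=-\Theta^T .
\end{equation}
The Lyapunov equation for $P$ and its imaginary part can be written as
\begin{equation}\label{eq:S_Lyap}
 Q=(-i\omega-F)P+P(i\omega-F^T),\qquad F\Theta+\Theta F^T=-2\im Q .
\end{equation}
The first identity gives $GQG^\dagger=GPc+(GPc)^\dagger$, and $GPc=\int_0^\infty d\tau\,e^{i\omega\tau}c^Te^{F\tau}Pc$. Since $C(-\tau)=C(\tau)^\dagger$, the equality in Eq.~(\ref{eq:Gram}) is equivalent to $c^Te^{F\tau}Pc=C(\tau)$ for $\tau\ge0$.

Let $\mathcal L^\dagger$ be the Heisenberg generator of the free modes in Eq.~(\ref{eq:ME}). The canonical commutation relations give $\mathcal L^\dagger x=Fx$ and $\mathcal L^\dagger(xx^T)=Fxx^T+xx^TF^T+Q$, with $F$ and $Q$ as in Eq.~(\ref{eq:FQ}). This yields Eq.~(\ref{eq:Lyap}), so every model with $C'=C$ is a realization with $\Theta=\Omega$.

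Conversely, take a realization with invertible $\Theta$. Then $D=2n$, and there is a real matrix $T$ with $T\Theta T^T=\Omega$. The substitution $(F,c,Q)\to(TFT^{-1},T^{-T}c,TQT^T)$ preserves Eq.~(\ref{eq:Gram}) and sends $P$ to $TPT^T$, so we may assume $\Theta=\Omega$. Define $h$ and $K$ by Eq.~(\ref{eq:hK}). Since $K\ge0$, it equals $\sum_\mu\ell_\mu^*\ell_\mu^T$ with $\rank Q$ terms. Equation (\ref{eq:S_Lyap}) gives $\im K=\frac12(\Omega^TF-F^T\Omega)$, so Eq.~(\ref{eq:FQ}) holds. Finally, $P=\re P+i\Omega/2\ge0$ is the uncertainty relation. Hence $P$ belongs to a Gaussian state of zero mean, which is stationary by the Lyapunov equation. It follows that $2n_{\min}$ is the least dimension of a realization with invertible $\Theta$.

\subsection{Freedom in the commutator matrix}

In this subsection, $F$ and $c^T$ are differentiation and evaluation at zero on any finite-dimensional, translation-invariant space of decaying $\mathbb R^m$-valued exponential polynomials that contains $X$. A vector $\varphi$ is identified with the function $c^Te^{F\tau}\varphi$. In particular the pair $(F,c)$ is observable, meaning that this function vanishes only for $\varphi=0$. Let $b$ be the complex matrix defined by $C(\tau)=c^Te^{F\tau}b$. Then $\gamma=Gb+(Gb)^\dagger$, and a matrix $Q\ge0$ solves Eq.~(\ref{eq:Gram}) if and only if $Pc=b$.

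We use the Kalman-Yakubovich-Popov lemma in the following form \cite{Rantzer1996}: \emph{if $F$ is stable, $(F,c)$ is observable, and $Gb'+(Gb')^\dagger\ge0$ for all real $\omega$, then there is a Hermitian $P$ with $Pc=b'$ and $FP+PF^T\le0$.} The lemma is usually stated for real $b'$. For complex $b'$, apply it to $F\oplus F$, $c\oplus c$ and the real form of $b'$, and average the solution with its conjugate under the complex structure. Taking $b'=b$ shows that Eq.~(\ref{eq:Gram}) is solvable.

Let $U$ be the set of complex vectors $u$ such that $(Gu)(Gu)^\dagger\le a\gamma$ on the real axis for some constant $a$, and define $W$ by Eq.~(\ref{eq:W}). Both are subspaces, because $(v+v')(v+v')^\dagger\le2vv^\dagger+2v'v'^\dagger$. They have three properties.

(a) \emph{Every solution has $\ran Q\subset U$, and some solution has $\ran Q=U$.} If $u\in\ran Q$, then $uu^\dagger\le aQ$ for some $a$, which gives the first claim. For the second, let $\Pi=\sum_iu_iu_i^\dagger$ for a basis of $U$, scaled so that $G\Pi G^\dagger\le\gamma$. By Eq.~(\ref{eq:S_Lyap}), $\gamma-G\Pi G^\dagger$ has the form $Gb'+(Gb')^\dagger$. By the lemma it equals $GQ'G^\dagger$ for some $Q'\ge0$. Then $Q'+\Pi$ is a solution whose range contains $U$.

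(b) \emph{If $\varphi\in W$, then $c^T\varphi=0$ and $\varphi,F\varphi\in U$.} As $\omega\to\infty$ we have $-i\omega G\varphi\to c^T\varphi$ and $\gamma\to0$, so Eq.~(\ref{eq:W}) forces $c^T\varphi=0$. Hence $GF\varphi=-i\omega G\varphi$, and Eq.~(\ref{eq:W}) places both vectors in $U$.

(c) \emph{For any two solutions, the difference $\delta P$ has its range in $W$.} We have $\delta Pc=0$, and so $c^T\delta P=0$. Multiplying the first identity in Eq.~(\ref{eq:S_Lyap}) by $G$ gives
\begin{equation}
 G\,\delta P=G\,\delta Q\,(i\omega-F^T)^{-1}.
\end{equation}
The columns of $\delta Q$ lie in $U$ by (a), and $\|(i\omega-F^T)^{-1}\|^2\le a/(1+\omega^2)$ for some $a$. This proves the claim.

Write $\re W=\{\re\varphi:\varphi\in W\}$, a real subspace that also contains the imaginary parts. By (c), $\ran\delta\Theta\subset\re W$. Thus $\ran\Theta+\re W$ does not depend on the solution, and $\kappa$ in Eq.~(\ref{eq:kappa}) is well defined.

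\subsection{Construction of the optimal model}

We work on $X$ and start from a solution with $\ran Q=U$. By Eq.~(\ref{eq:kappa}), the image of $\re W$ in $\mathbb R^d/\ran\Theta$ has dimension $\dim\ker\Theta-\kappa$. Suppose this number is at least two.

There is then a $\varphi\in W$ whose real and imaginary parts $\varphi_R,\varphi_I$ are independent modulo $\ran\Theta$. To see this, choose $\varphi_1,\varphi_2\in W$ whose real parts are independent modulo $\ran\Theta$. If neither has the required property, their classes are $\lambda_1y_1$ and $\lambda_2y_2$, with $\lambda_j$ nonzero complex numbers and $y_1,y_2$ real and independent. In that case $\varphi=\varphi_1/\lambda_1+i\varphi_2/\lambda_2$ has the property.

Now set
\begin{equation}
 P_t=P+t\varphi\varphi^\dagger,\qquad
 Q_t=Q-t\big(F\varphi\varphi^\dagger+\varphi\varphi^\dagger F^T\big),\qquad
 \Theta_t=\Theta+2t\big(\varphi_I\varphi_R^T-\varphi_R\varphi_I^T\big).
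\end{equation}
By (b), $P_tc=b$ and the Hermitian matrix $Q_t-Q$ has its range in $U$, where $Q$ is positive definite. For small $t>0$, therefore, $Q_t$ is again a solution with range $U$. By the independence of $\varphi_R$ and $\varphi_I$ modulo $\ran\Theta$, we have $\Theta_tz=0$ exactly when $\Theta z=0$ and $\varphi_R^Tz=\varphi_I^Tz=0$. The last two conditions are independent on $\ker\Theta=(\ran\Theta)^\perp$, so the kernel loses two dimensions. Repeating the step, we reach a solution with $\kappa'=\dim\ker\Theta\in\{\kappa,\kappa+1\}$.

It remains to remove this kernel without losing stability or positivity. On $X$, every nonzero real $z$ has $z^TPz>0$. Otherwise $z^Te^{Ft}Q=0$ for all $t\ge0$, and hence $z^Te^{Ft}b=z^Te^{Ft}Pc=0$. This is impossible because the real and imaginary parts of the columns of $e^{Ft}b$ span $X$.

Consider, then, any realization in which $z^TPz>0$ for all nonzero $z\in\ker\Theta$, and fix such a $z$. The function $z^Te^{Ft}Q$ is not identically zero, so its Laplace transform is nonzero at some $\nu>0$. We can thus choose a complex vector $v$ for which $y=2\im[(\nu-F)^{-1}Qv]$ satisfies $z^Ty\ne0$. The triple
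\begin{equation}
 \tilde F=\begin{pmatrix}F&0\\0&-\nu\end{pmatrix},\quad
 \tilde c=\begin{pmatrix}c\\0\end{pmatrix},\quad
 \tilde Q=\begin{pmatrix}Q&Qv\\v^\dagger Q&v^\dagger Qv\end{pmatrix}\ge0
 \qquad\text{has}\qquad
 \tilde\Theta=\begin{pmatrix}\Theta&y\\-y^T&0\end{pmatrix}
\end{equation}
and realizes the same $\gamma$. Since $y\notin\ran\Theta$, we have $\ker\tilde\Theta=(\ker\Theta\cap y^\perp)\oplus0$. The kernel has lost one dimension, and $\tilde P$, whose upper left block is $P$, is still positive on it. After $\kappa'$ steps we have a realization of dimension $d+\kappa'$ with invertible $\Theta$. This dimension is even, and so
\begin{equation}
 n_{\min}\le(d+\kappa')/2=\lceil(d+\kappa)/2\rceil .
\end{equation}

\subsection{Lower bound on the number of modes}

Let $(\tilde F,\tilde c,\tilde Q)$ now be any realization of dimension $2n$ with $\tilde\Theta=\Omega$. Let $X'$ be the space of functions $\tilde c^Te^{\tilde F\tau}v$ with $v\in\mathbb R^{2n}$, let $d'=\dim X'$, and let $R:\mathbb R^{2n}\to X'$ be the corresponding surjection. Since $C(t+\tau)=\tilde c^Te^{\tilde F\tau}(e^{\tilde Ft}\tilde P\tilde c)$, we have $X\subset X'$.

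The map $R$ intertwines $\tilde F$ with differentiation and $\tilde c^T$ with evaluation at zero. Hence $R\tilde QR^T$ solves Eq.~(\ref{eq:Gram}) on $X'$, with commutator matrix $\Theta'=R\Omega R^T$. Sylvester's rank inequality gives
\begin{equation}\label{eq:S_low}
 \rank\Theta'\ge2d'-2n .
\end{equation}
Any solution on $X$, with commutator matrix $\Theta$, provides a second solution on $X'$ through the inclusion. Let $W'$ be the space (\ref{eq:W}) for $X'$. Property (c), applied on $X'$, gives $\ran\Theta'\subset\ran\Theta+\re W'$.

Membership in $W$ or $W'$ depends only on the one-sided Fourier transform $G\varphi$ of the function $\varphi$. So $W$ is the intersection of $W'$ with the complexification of $X$, and $W'/W$ has complex dimension at most $d'-d$. Each complex dimension adds at most two real dimensions to $\re W$, and therefore
\begin{equation}\label{eq:S_up}
 \rank\Theta'\le(d-\kappa)+2(d'-d).
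\end{equation}
Equations (\ref{eq:S_low}) and (\ref{eq:S_up}) give $2n\ge d+\kappa$, which completes the proof of Eq.~(\ref{eq:main}).

We also record why the saving requires a mixed state. The range of $P$ is the span of the ranges of $e^{Ft}Q$, so it is invariant under $F$. For $m=1$, Eq.~(\ref{eq:Lyap}) then implies $N\le\rank P$. In Williamson's normal form $P$ has eigenvalues $\bar n_j$ and $\bar n_j+1$, where the $\bar n_j$ are the thermal occupations of the normal modes. At least $N-n$ of these occupations must therefore be nonzero.

\subsection{Evaluation of $\kappa$}

By Eq.~(\ref{eq:kappa}), $\kappa$ is the dimension of the space of real $z$ with $z^TW=0$ and $\Theta z=0$. Note that $\Theta c=2\im b$ represents the function $2\im C$.

Suppose first that $(1+\omega^2)\gamma$ is uniformly positive definite. If $c^T\varphi=0$, then $G\varphi=O(\omega^{-2})$ and $\varphi\in W$. Together with (b), this gives $W=\ker c^T$. The real vectors annihilating $W$ are thus $z=cy$ with $y\in\mathbb R^m$, and $c$ is injective because $c^TPc=C(0)>0$. The condition $\Theta z=0$ reads $\im C(\tau)y=0$ for all $\tau\ge0$, as claimed.

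Now let $m=1$, and put $s=-i\omega$ and $q(s)=\det(s-F)$. The relation $c^T(s-F)^{-1}\varphi=p(s)/q(s)$ identifies $\mathbb C^d$ with the polynomials $p$ of degree less than $d$, and $F$ acts as multiplication by $s$ modulo $q$. Let $\gamma$ decay as $\omega^{-2j}$, where $j\ge1$. Let its real zeros be symmetric, with total multiplicity $2l$, and set $\zeta=j+l\le d$. By symmetry there is a \emph{real} polynomial $v$ of degree $l$, with roots on the imaginary axis, such that $\gamma$ is bounded above and below by positive multiples of $|v(-i\omega)|^2(1+\omega^2)^{-\zeta}$. Therefore $U$ consists of the $p=vp_1$ with $\deg p_1\le d-\zeta$, and $W$ of those with $\deg p_1<d-\zeta$.

The matrices $v(\pm F)$ are invertible because $F$ is stable. With $c_1=v(F^T)^{-1}c$ we have $c_1^T(s-F)^{-1}\varphi=p_1/q$, where $p_1$ is the polynomial of degree less than $d$ with $vp_1\equiv p$ modulo $q$. Expanding in $1/s$ gives
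\begin{equation}
 U=\{u:c_1^TF^iu=0\text{ for }0\le i<\zeta-1\},\qquad
 W=\{\varphi:c_1^TF^i\varphi=0\text{ for }0\le i<\zeta\}.
\end{equation}
The real vectors annihilating $W$ thus form the $\zeta$-dimensional space of $z=f(F^T)c_1$, with $f$ a real polynomial of degree less than $\zeta$.

For $i<\zeta-1$, the real vector $(F^T)^ic_1$ annihilates $U$. By (a) it lies in the kernel of $Q$, and hence in that of $\im Q$. The second identity in Eq.~(\ref{eq:S_Lyap}) then gives, by induction on the degree,
\begin{equation}
 \Theta f(F^T)c_1=f(-F)\Theta c_1\qquad(\deg f<\zeta).
\end{equation}
In particular $\Theta c=v(-F)\Theta c_1$, since $l<\zeta$. It follows that $\Theta z=0$ if and only if $f(-F)\Theta c=0$, that is,
\begin{equation}\label{eq:S_ode}
 f(-d/d\tau)\im C(\tau)=0\qquad(\tau\ge0).
\end{equation}
If $\gamma$ is even, then $\im C=0$ and $\kappa=\zeta$. Otherwise, suppose that Eq.~(\ref{eq:S_ode}) holds with $f\ne0$. The Laplace transform of $\im C$ then has a denominator of degree less than $\zeta$, so $J=\frac12[\gamma(\omega)-\gamma(-\omega)]$ is a rational function of degree at most $2\zeta-2$. But $J$ has at least $2l$ real zeros and a zero of order at least $2j$ at infinity. Hence $J=0$, a contradiction, and so $\kappa=0$.

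\subsection{Chain with a single jump operator}

Let $q$ be any real, monic, stable polynomial of degree $2n$, and let $p$ be a complex polynomial of lower degree. Take $(F,c)$ in companion form, and let $u=u_R+iu_I$ be defined by $c^T(s-F)^{-1}u=p/q$. Then $(F,c,uu^\dagger)$ realizes $|p/q|^2$. Define
\begin{equation}
 E_j=\big(u_R,\,u_I,\,Fu_R,\,Fu_I,\dots,F^{j-1}u_R,\,F^{j-1}u_I\big),
\end{equation}
and call $(F,u)$ \emph{regular} if $\Theta$ and all the matrices $E_j^T\Theta^{-1}E_j$, $1\le j\le n$, are invertible. This property does not depend on the basis.

For a regular pair, the ranges of the $E_j$ are nested subspaces of dimension $2j$ on which the form $\Theta^{-1}$ is nondegenerate. We can therefore choose a basis with $\Theta=\Omega$ in which $\ran E_j$ corresponds to the first $j$ modes. In this basis $K$ is supported on the first mode. Since $F\ran E_j\subset\ran E_{j+1}$, the matrix $h=\Omega^TF-\im K$ has no nonzero $2\times2$ blocks below the first subdiagonal. Being symmetric, it is block tridiagonal. The only jump operator acts on the first mode, and Eq.~(\ref{eq:FQ}) gives $[L,L^\dagger]=-\tr F>0$. It is thus a multiple of an annihilation operator of that mode.

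The determinants that define regularity are rational functions of $(F,u_R,u_I)$. They are nonzero for the chain with Hamiltonian $\sum_j(b_j^\dagger b_{j+1}+\mathrm{h.c.})$ and $L=b_1$, where $b_j=(q_j+ip_j)/\sqrt2$. The drift of this chain is stable, because no eigenvector of the hopping matrix vanishes on the first site. The determinants remain nonzero after a small perturbation that gives $F$ distinct eigenvalues, and such an $F$ is similar to a companion matrix. Hence they do not vanish identically as functions of the coefficients of $(p,q)$, and the irregular pairs have measure zero.

We need one consequence. Let $\gamma_*\ge0$ be an integrable scalar rational function with $d\le2n$. Factorizing its non-negative numerator, we can write $\gamma_*=|p/q|^2$ with $q$ real and stable. After multiplying $p$ and $q$ by $(s+1)^{2n-d}$, we have $\deg q=2n$. The function $|p/q|^2$ depends continuously on the coefficients in the norm $\|\cdot\|_w$. Therefore $\gamma_*$ is a limit in this norm of SDs of $n$-mode chains.

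\subsection{Symmetrization of rational fits}

We first show the following. \emph{Let $f$ be real, even and continuous on $\mathbb R\cup\{\infty\}$. If a real rational function $r_1$ with at most $\mu$ poles satisfies $|f-r_1|\le E$ on the real axis, then so does an even real rational function $r$ with at most $\mu$ poles.}

Regard $f$ as a continuous function of $y=w(\omega)\in[0,1]$. By Chebyshev's alternation theorem \cite{Trefethen2013}, it has a best uniform approximation $r_0(y)$ among real rational functions of degree at most $\mu$. Moreover, if $r_0$ has degree $\mu-\mu'$, the error attains its maximal modulus $E_0$ with alternating signs at $2\mu+2-\mu'$ points. The function $r(\omega)=r_0(w(\omega))$ is even and has at most $\mu$ poles in the lower half plane. If $E_0>E$, then $r_1-r$ alternates in sign at the corresponding frequencies in $[0,\infty]$, and also at their negatives. It then has at least $4\mu+2-2\mu'$ real zeros. This is impossible for a nonzero rational function of degree at most $2\mu+2(\mu-\mu')$, so $E_0\le E$.

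Let $\gamma_e=\gamma-J$ be the even part of the SD. Suppose that we have real rational functions $J_0$ and $g$, with a common denominator that is an even positive polynomial of degree $2k'$, such that
\begin{equation}\label{eq:S_decomp}
 \|\gamma-J_0-g\gamma_e\|_w\le\delta,\qquad 0<g_-\le g(\omega)\le g_+ .
\end{equation}
The numerator of $g$ is then positive and has degree $2k'$. Hence $(\gamma_N-J_0)/(gw)$ has at most $N+k'$ poles, and it approximates $\gamma_e/w$ to within $E=(\varepsilon+\delta)/g_-$. Let $r$ be the even approximation just constructed, and put
\begin{equation}
 \gamma_*=J_0+gw(r+E)+\delta w,\qquad\text{so that}\qquad 0\le\gamma_*-\gamma\le2(\delta+g_+E)\,w .
\end{equation}
This function is non-negative and integrable. It has an even real denominator of degree at most $2(N+2k'+1)$, so $d\le N+2k'+1$. By the preceding subsection, it lies within $\varepsilon$ of the SD $\gamma'$ of a chain with $\lceil(N+1)/2\rceil+k'$ modes. Consequently
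\begin{equation}\label{eq:S_err}
 \|\gamma-\gamma'\|_w\le\varepsilon+2\delta+2(\varepsilon+\delta)\,g_+/g_- .
\end{equation}
In case (i) we take $J_0=J$, $g=1$ and $\delta=0$, which gives $K_0=3$.

In case (ii), put $\xi=\beta\omega/2$, so that $J=\gamma_e\tanh\xi$. Let $T_e$ and $T_o$ be the even and odd parts of the Taylor polynomial of $e^\xi$ of degree $2k_1$, and define
\begin{equation}
 \theta=\frac{T_o}{T_e},\qquad \chi=\frac{1}{1+(\omega/2\Lambda)^{2k_1}},\qquad g=1+\chi\theta,\qquad J_0=(1-\chi)J_\infty .
\end{equation}
The common denominator of $g$ and $J_0$ is even and positive, with $k'=k+2k_1$. Taylor polynomials of the exponential of even degree are positive on the real axis, so $|\theta|<1$. Also, $\theta$ has the sign of $\xi$, and
\begin{equation}
 |\tanh\xi-\theta|=\frac{|(\sinh\xi-T_o)-\theta(\cosh\xi-T_e)|}{\cosh\xi}
 \le\sum_{i>2k_1}\frac{|\xi|^i}{i!}\le4^{-k_1}e^{2|\xi|}.
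\end{equation}
We use this bound for $|\omega|\le4\Lambda$, and $\chi\le4^{-k_1}$ for $|\omega|\ge4\Lambda$. With Eq.~(\ref{eq:k1}), we obtain on the whole axis
\begin{equation}\label{eq:S_eta}
 \chi\,|\tanh\xi-\theta|\le4^{-k_1}e^{4\beta\Lambda}\le\frac{e^{-2\beta\Lambda}}{4(1+\gamma_0/\varepsilon)} .
\end{equation}
Next, $\chi|\tanh\xi|$ is at most $\tanh(\beta\Lambda)$ for $|\omega|\le2\Lambda$, and at most $1/2$ elsewhere. Thus $1+\chi\tanh\xi\ge\frac12e^{-2\beta\Lambda}$, and by Eq.~(\ref{eq:S_eta}) we may take $g_-=\frac14e^{-2\beta\Lambda}$ and $g_+=2$. Finally,
\begin{equation}
 \gamma-J_0-g\gamma_e=\chi(\tanh\xi-\theta)\gamma_e+(1-\chi)(J-J_\infty).
\end{equation}
The first term is at most $\varepsilon w$ in modulus by Eq.~(\ref{eq:S_eta}). So is the second: for $|\omega|\ge\Lambda$ this is the hypothesis, and for $|\omega|\le\Lambda$ it follows from $1-\chi\le4^{-k_1}$ and $4^{-k_1}\gamma_0\le\varepsilon$. Hence Eq.~(\ref{eq:S_decomp}) holds with $\delta=2\varepsilon$, and Eq.~(\ref{eq:S_err}) gives
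\begin{equation}
 \|\gamma-\gamma'\|_w\le\big(5+48e^{2\beta\Lambda}\big)\varepsilon\le53e^{2\beta\Lambda}\varepsilon ,
\end{equation}
which proves Eq.~(\ref{eq:approx}).

\end{document}
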